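\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fg}{\mathsf{fg}}
\newcommand{\fp}{\mathsf{fp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Brandenburg proved that, over a commutative $\IQ$-algebra $k$, every family of
endofunctors of finitely generated $R$-modules which commutes with base change
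in the $k$-algebra $R$ is a Schur functor. We give a short, self-contained
proof. The comparison map is written down directly. A computation in a
symmetric algebra shows that it is injective, and a degeneration to a free
module reduces its surjectivity to a matrix identity. The argument needs no
finiteness assumption, so it also proves Brandenburg's conjecture that the
classification holds for arbitrary modules.
\end{abstract}

\title[Operations on modules are Schur functors]{A short proof that operations
on modules\\are Schur functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a commutative ring $k$. Tensor powers, symmetric powers and exterior powers
make sense for modules over every commutative $k$-algebra $R$, and they commute
with extension of scalars. Following Brandenburg \cite{B}, we call a family of
functors $F_R$ with these two properties an \emph{operation} over $k$
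(Definition \ref{defop}). Every sequence $V=(V_n)_{n\in\IN}$ of right
$k[\Sigma_n]$-modules yields one, the \emph{Schur operation}
\[\Sch_V : M\longmapsto \bigoplus_{n\in\IN} V_n\otimes_{k[\Sigma_n]}M^{\otimes n}.\]
The main theorem of \cite{B} says that in characteristic zero there are no other
operations on finitely generated or on finitely presented modules.

\begin{introthm}[Brandenburg]
Suppose that $k$ is a commutative $\IQ$-algebra. Each operation
$\Mod_{\fg}\to\Mod_{\fg}$ over $k$ has the form $\Sch_V$, up to isomorphism,
with all $V_n$ finitely generated. The functor $V\mapsto\Sch_V$ is an
equivalence from finite sequences of finitely generated right
$k[\Sigma_n]$-modules to bounded operations. Both assertions also hold with
``finitely presented'' in place of ``finitely generated''.
\end{introthm}

Our aim is a simpler proof. We obtain the theorem (see Theorem \ref{finite}) by
restricting the following equivalence, in which no finiteness is required.

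\begin{introthm}
Suppose that $k$ is a commutative $\IQ$-algebra, and let $\M$ be $\Mod_{\fg}$,
$\Mod_{\fp}$ or $\Mod$. Then $V\mapsto\Sch_V$ is an equivalence from the
category of all sequences of right $k[\Sigma_n]$-modules to the category of
operations $\M\to\Mod$ over $k$.
\end{introthm}

The case $\M=\Mod$ was conjectured in \cite[Section 1]{B}. The same place has
a conjecture on multilinear operations over an arbitrary commutative ring,
which we prove in an appendix. We know of no earlier proof of either
conjecture, and of no proof of Brandenburg's theorem besides the original one.

That proof lifts an operation to comodules in order to split it into
homogeneous parts, shows that these are polynomial functors, and applies a
theorem of Macdonald \cite[Theorem 4.10]{M} to recover them from their
linearizations. The linearizations are identified by a separate classification
of linear and then of multilinear operations, which rests on Nakayama's Lemma.
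The remaining half of the equivalence uses the Wedderburn decomposition of
$\IQ[\Sigma_n]$.

We need none of these steps. Given $F$, let $V_n\subseteq F_k(k^n)$ be the part
of weight $(1,\dotsc,1)$. Elements $m_1,\dotsc,m_n\in M$ define a map
$R^n\to M$, and applying $F_R$ to it gives a morphism $\alpha:\Sch_V\to F$.
Three observations show that $\alpha$ is invertible.
\begin{enumerate}
\item Over $S=\Sym_R(M^{\oplus n})$ there is a universal linear map
$M\otimes_RS\to S^n$. Its image under $F_S$ undoes $\alpha$ in degree $n$, up to
the factor $n!$.
\item On a free module, one identity between matrices shows that $\alpha$ is
surjective.
\item If $M=P/K$ with $P$ free, the $R[T]$-module $P[T]/TK[T]$ is $P$ at $T=0$
and $M$ at $T=1$. This forces an operation which vanishes on free modules, such
as the cokernel of $\alpha$, to be zero.
\end{enumerate}

Several ingredients are old. The weight space $V_n$ goes back to Schur (see
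\cite[Chapter 6]{G}) and agrees with the module attached to a homogeneous
operation in \cite[Definition 5.4]{B}. Extracting gradings by means of
polynomial variables is standard; see \cite[\S 2]{FS}, and \cite[Section 4]{B},
to which Chirvasitu contributed. Observation (2) is classical polarization, as
used by Macdonald \cite{M}. For linear operations, the plan of splitting the
comparison map by a base change and then proving that its cokernel vanishes is
that of \cite[Theorem 3.3]{B}, where the base change is to the square-zero
extension $R\oplus M$. Universal linear forms over symmetric algebras, and the
scaling argument of Lemma \ref{alpha}, occur in the proof that quasi-coherent
modules are reflexive as functors; see \cite[Section 2]{NSS}. The family in (3)
is in the spirit of the Rees construction. What we add is the use of (1) to
treat all degrees directly, and the vanishing argument (3).

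Related universal properties are proved by Baez, Moeller and Trimble \cite{BMT}
for Schur functors and by Touz\'e \cite{T} for strict polynomial functors. They
concern functors defined on whole classes of tensor categories, whereas an
operation is given on module categories only. None of the results mentioned so
far is used in our proofs.

\section*{Organization of the paper}

Section \ref{sec:op} recalls the definitions and proves the vanishing lemma.
Section \ref{sec:weights} introduces weights and constructs $\alpha$. Both work
over any commutative ring. Section \ref{sec:class} proves the two theorems
above. Section \ref{sec:multi}, which is not needed for them, treats multilinear
operations.

\section{Operations}\label{sec:op}

All algebras other than group algebras are commutative. The letter $\M$ stands
for one of $\Mod$, $\Mod_{\fg}$, $\Mod_{\fp}$, so that $\M(R)$ is the category of
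all, of finitely generated, or of finitely presented $R$-modules. A \emph{free
module} is a module $R^{(I)}$ with its basis $(e_i)_{i\in I}$, where $I$ is
finite unless $\M=\Mod$. We write $M_S=M\otimes_RS$ and $[n]=\{1,\dotsc,n\}$.
Questions of size may be settled with universes.

\begin{defi}[{\cite[Definition 2.1]{B}}]\label{defop}
An \emph{operation} $F:\M\to\Mod$ over $k$ consists of a functor
$F_R:\M(R)\to\Mod(R)$, not necessarily additive, for each $k$-algebra $R$, and an
$S$-linear isomorphism
\[\theta_\varphi(M):F_R(M)_S\longrightarrow F_S(M_S),\]
natural in $M$, for each homomorphism of $k$-algebras $\varphi:R\to S$. Under
the usual identifications $M_R=M$ and $(M_S)_{S'}=M_{S'}$ we require
\[\theta_{\id}=\id,\qquad
\theta_{\psi\varphi}(M)=\theta_\psi(M_S)\circ\bigl(\theta_\varphi(M)\otimes_SS'\bigr)
\quad\text{for }\psi:S\to S'.\]
A \emph{morphism} $F\to F'$ is a family of natural transformations
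$F_R\to F'_R$ commuting with the isomorphisms $\theta$. The operations
$\M\to\M$ form the full subcategory of those $F$ whose values lie in $\M$.
\end{defi}

\begin{rem}\label{rules}
We use $\theta$ to identify $F_S(M_S)$ with $F_R(M)_S$. An $S$-linear map
$f:M_S\to N_S$ then induces an $S$-linear map $f_*:F_R(M)_S\to F_R(N)_S$. For
$x\in F_R(M)$ we abbreviate $f_*(x\otimes1)$ to $f_*x$. The definition gives
\[(gf)_*=g_*f_*,\qquad (f\otimes_SS')_*=f_*\otimes_SS'.\]
In particular, if $S$ is a polynomial ring over $R$, then $f_*x$ is a polynomial
with coefficients in $F_R(N)$, and \emph{substituting for the variables in
$f_*x$ is the same as substituting for them in $f$}. Morphisms of operations
commute with all maps $f_*$. Since base change is right exact, the pointwise
cokernel of a morphism of operations is an operation.
\end{rem}

\begin{ex}\label{schur}
Let $\Sigma_n$ act on $M^{\otimes n}=M\otimes_R\dots\otimes_RM$ by
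\[\sigma(m_1\otimes\dots\otimes m_n)=m_{\sigma^{-1}(1)}\otimes\dots\otimes m_{\sigma^{-1}(n)}.\]
Tensor products and direct sums commute with base change. Hence the formula in
the introduction defines an operation $\Sch_V:\M\to\Mod$, functorially in the
sequence $V$.
\end{ex}

\begin{lemma}\label{vanish}
An operation $C:\M\to\Mod$ which vanishes on free modules is zero.
\end{lemma}

\begin{proof}
Write $M\in\M(R)$ as $P/K$ with $P$ free, and with $K$ finitely generated if
$\M=\Mod_{\fp}$. Consider the projection
\[g:\widetilde M=P[T]/TK[T]\longrightarrow P[T]/K[T]=M[T],\]
a morphism in $\M(R[T])$, and put $N=C_{R[T]}(\widetilde M)$. Base change along
$T\mapsto0$ turns $\widetilde M$ into $P$, so $N/TN\cong C_R(P)=0$. Thus $N=TN$,
and the image of $g_*:N\to C_R(M)[T]$ lies in $\bigcap_rT^rC_R(M)[T]=0$. On the
other hand, base change along $T\mapsto1$ turns $g$ into the identity of $M$,
and hence turns $g_*=0$ into the identity of $C_R(M)$. Therefore $C_R(M)=0$.
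\end{proof}

\section{Weights of operations}\label{sec:weights}

Throughout this section $F:\M\to\Mod$ is an operation over an arbitrary
commutative ring $k$.

\begin{defi}
Let $R^{(I)}$ be a free module. For a family $s=(s_i)_{i\in I}$ in an
$R$-algebra $S$, let $D(s)$ be the endomorphism $e_i\mapsto s_ie_i$ of $S^{(I)}$.
Taking for $s$ a family of variables $T=(T_i)_{i\in I}$, we define the
\emph{components} $x_\lambda$ of $x\in F_R(R^{(I)})$ by the finite expansion
\begin{equation}\label{expand}
D(T)_*x=\sum_{\lambda\in\IN^{(I)}}x_\lambda T^\lambda,
\qquad T^\lambda=\prod_i T_i^{\lambda_i}.
\end{equation}
We say that $x$ has \emph{weight} $\lambda$ if $D(T)_*x=xT^\lambda$. In that case
$D(s)_*x=xs^\lambda$ for every $s$, by substitution.
\end{defi}

\begin{lemma}\label{weights}
We have $x=\sum_\lambda x_\lambda$, and $x_\lambda$ has weight $\lambda$. Thus
$x\mapsto x_\lambda$ is an $R$-linear projection onto the elements of weight
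$\lambda$. It commutes with base change.
\end{lemma}

\begin{proof}
For the first claim put all $T_i=1$ in \eqref{expand}. For the second, take new
variables $U_i$. The identity $D(U)D(T)=D((U_iT_i)_i)$ gives
\[\sum_\lambda(D(U)_*x_\lambda)\,T^\lambda=\sum_\lambda x_\lambda U^\lambda T^\lambda,\]
and we compare coefficients of $T^\lambda$. The last claim holds because $D(T)$
is compatible with base change.
\end{proof}

We regard a tuple $(m_1,\dotsc,m_n)$ of elements of $M$ as the linear map
$R^n\to M$ with $e_i\mapsto m_i$.

\begin{defi}\label{defV}
Let $\V_n(F)\subseteq F_k(k^n)$ be the submodule of elements of weight
$\one=(1,\dotsc,1)$. We make it a right $k[\Sigma_n]$-module by
\[v\sigma=(e_{\sigma^{-1}(1)},\dotsc,e_{\sigma^{-1}(n)})_*v.\]
This element again has weight $\one$, because conjugating $D(T)$ by a permutation
matrix permutes the variables and so fixes $T_1\cdots T_n$. The sequence
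$\V(F)=(\V_n(F))_{n\in\IN}$ is functorial in $F$. By Lemma \ref{weights},
$\V_n(F)$ is a direct summand of $F_k(k^n)$, and the elements of weight $\one$ in
$F_R(R^n)$ form the submodule $\V_n(F)\otimes_kR$.
\end{defi}

\begin{lemma}\label{alpha}
For $v\in\V_n(F)\otimes_kR$, the element $(m_1,\dotsc,m_n)_*v\in F_R(M)$ is
$R$-multilinear in $m_1,\dotsc,m_n$. The formula
\[\alpha(v\otimes m_1\otimes\dots\otimes m_n)=(m_1,\dotsc,m_n)_*v\]
defines a morphism of operations $\alpha:\Sch_{\V(F)}\to F$, natural in $F$.
\end{lemma}

\begin{proof}
Over any $R$-algebra we have
\[(s_1m_1,\dotsc,s_nm_n)_*v=(m_1,\dotsc,m_n)_*D(s)_*v
=s_1\cdots s_n\cdot(m_1,\dotsc,m_n)_*v.\]
So scalars can be pulled out. For additivity, say in the first entry, consider
\[Q(T,U)=(Tm_1+Um_1',m_2,\dotsc,m_n)_*v\in F_R(M)[T,U].\]
If $X$ is a third variable, we have just seen that $Q(XT,XU)=XQ(T,U)$. Hence $Q$
is a linear form, and $Q(1,1)=Q(1,0)+Q(0,1)$, as required. Next,
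\[(m_1,\dotsc,m_n)_*(v\sigma)=(m_{\sigma^{-1}(1)},\dotsc,m_{\sigma^{-1}(n)})_*v,\]
so $\alpha$ is well defined on the tensor product over $k[\Sigma_n]$. By Remark
\ref{rules} it is natural in $M$ and in $F$ and commutes with base change.
\end{proof}

\section{Classification of operations}\label{sec:class}

In this section $k$ is a $\IQ$-algebra. In the first two lemmas $F:\M\to\Mod$ is
an operation over $k$, and $V_n=\V_n(F)$.

\begin{lemma}\label{inj}
The map $\alpha$ is injective on every module $M\in\M(R)$.
\end{lemma}

\begin{proof}
Fix $n$ and let $S=\Sym_R(M^{\oplus n})=\Sym_R(M)^{\otimes n}$. This algebra is
$\IN^n$-graded, and its part of degree $\one$ is $M^{\otimes n}$. Write
$m^{(i)}\in S$ for $m\in M$ placed in the $i$-th copy of $M$, and consider the
$S$-linear map
\[u:M_S\longrightarrow S^n,\qquad u(m)=m^{(1)}e_1+\dots+m^{(n)}e_n.\]
Define an $R$-linear map $\beta_n$ as the composite
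\[F_R(M)\xrightarrow{\;u_*\;}F_k(k^n)\otimes_kS\longrightarrow
V_n\otimes_kM^{\otimes n}\longrightarrow V_n\otimes_{k[\Sigma_n]}M^{\otimes n},\]
where the middle arrow projects onto weight $\one$ in the first factor and onto
degree $\one$ in the second.

Let $v\in V_l$ and $m_1,\dotsc,m_l\in M$. Multilinearity over $S$ (Lemma
\ref{alpha}) gives
\begin{align*}
u_*(m_1,\dotsc,m_l)_*v&=\bigl(u(m_1),\dotsc,u(m_l)\bigr)_*v\\
&=\sum_{j:[l]\to[n]}(e_{j(1)},\dotsc,e_{j(l)})_*v\otimes m_1^{(j(1))}\cdots m_l^{(j(l))}.
\end{align*}
The second factor has degree $\one$ only when $j$ is bijective, so that $l=n$.
The term with $j=\sigma^{-1}$ is
$v\sigma\otimes\sigma^{-1}(m_1\otimes\dots\otimes m_n)$, and its class in
$V_n\otimes_{k[\Sigma_n]}M^{\otimes n}$ is $v\otimes m_1\otimes\dots\otimes m_n$.
Hence $\beta_n\alpha$ is $n!$ times the projection onto the $n$-th summand. As
$n$ is arbitrary and $n!$ is invertible, $\alpha$ is injective.
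\end{proof}

\begin{lemma}\label{surj}
The map $\alpha$ is surjective on every module $M\in\M(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{vanish}, applied to the cokernel of $\alpha$, we may assume that
$M=R^{(I)}$ is free. By Lemma \ref{weights} it is enough to show that an element
$x\in F_R(M)$ of some weight $\lambda$ lies in the image. Put
$n=\sum_i\lambda_i$ and choose $j:[n]\to I$ taking each value $i$ exactly
$\lambda_i$ times. Define $p:R^n\to M$ and $q:M\to R^n$ by $p(e_a)=e_{j(a)}$ and
$q(e_i)=\sum_{j(a)=i}e_a$. Then
\[p\circ D(T_1,\dotsc,T_n)\circ q=D\bigl((L_i)_{i\in I}\bigr),
\qquad\text{where } L_i=\sum_{j(a)=i}T_a.\]
Applying $F$ gives $p_*D(T)_*q_*x=x\prod_iL_i^{\lambda_i}$. The coefficient of
$T_1\cdots T_n$ in this equation is
\[p_*\bigl((q_*x)_\one\bigr)=\Bigl(\prod_i\lambda_i!\Bigr)\,x.\]
Since $(q_*x)_\one\in V_n\otimes_kR$, the left side lies in the image of
$\alpha$. Hence so does $x$.
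\end{proof}

\begin{lemma}\label{recover}
For every sequence $W$ of right $k[\Sigma_n]$-modules, the map
$w\mapsto w\otimes e_1\otimes\dots\otimes e_n$ is an isomorphism of
$k[\Sigma_n]$-modules $W_n\to\V_n(\Sch_W)$, natural in $W$.
\end{lemma}

\begin{proof}
For $\lambda\in\IN^n$ with sum $l$, let $E_\lambda\subseteq(k^n)^{\otimes l}$ be
spanned by the tensors $e_{j(1)}\otimes\dots\otimes e_{j(l)}$ in which each $e_i$
occurs $\lambda_i$ times. Then $\Sch_W(k^n)$ is the direct sum of the modules
$W_l\otimes_{k[\Sigma_l]}E_\lambda$, and $D(T)_*$ acts on such a summand by
$T^\lambda$. So $\V_n(\Sch_W)=W_n\otimes_{k[\Sigma_n]}E_\one$. The
$k[\Sigma_n]$-module $E_\one$ is free on $e=e_1\otimes\dots\otimes e_n$, so the
map is bijective. It is equivariant because
$(w\otimes e)\sigma=w\otimes\sigma e=w\sigma\otimes e$.
\end{proof}

\begin{thm}\label{main}
Let $k$ be a $\IQ$-algebra. The functors $V\mapsto\Sch_V$ and $F\mapsto\V(F)$ are
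mutually quasi-inverse equivalences between $\prod_{n\in\IN}\Mod(k[\Sigma_n])$
and the category of operations $\M\to\Mod$ over $k$.
\end{thm}

\begin{proof}
Lemmas \ref{alpha}, \ref{inj} and \ref{surj} give a natural isomorphism
$\Sch_{\V(F)}\cong F$, and Lemma \ref{recover} gives a natural isomorphism
$W\cong\V(\Sch_W)$.
\end{proof}

It remains to read off the finiteness conditions.

\begin{defi}[{\cite[Definitions 4.4 and 4.9]{B}}]
The \emph{homogeneous part} of degree $n$ of $F_R(M)$ consists of the elements
$x$ with $(T\cdot\id_{M[T]})_*x=xT^n$. The operation $F$ is \emph{bounded} if,
for all large $n$, this part is zero for all $R$ and $M$.
\end{defi}

\begin{thm}\label{finite}
Let $k$ be a $\IQ$-algebra and let $\M$ be $\Mod_{\fg}$ or $\Mod_{\fp}$. Under
the equivalence of Theorem \ref{main}, the operations $\M\to\M$ correspond to the
sequences of modules $V_n\in\M(k[\Sigma_n])$ such that
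\begin{equation}\label{adm}
\text{for each $d\in\IN$,}\quad
V_n\otimes_{k[\Sigma_n]}(k^d)^{\otimes n}=0\quad\text{for almost all $n$.}
\end{equation}
The bounded operations $\M\to\M$ correspond to the sequences of modules
$V_n\in\M(k[\Sigma_n])$ of which almost all are zero.
\end{thm}

\begin{proof}
As $k[\Sigma_n]$ is free of finite rank over $k$, a $k[\Sigma_n]$-module lies in
$\M(k[\Sigma_n])$ if and only if it lies in $\M(k)$.

Suppose that $\Sch_V$ has values in $\M$. Then $V_n$, a direct summand of
$\Sch_V(k^n)$, lies in $\M(k)$. Condition \eqref{adm} holds because the direct
sum $\Sch_V(k^d)$ is finitely generated.

Conversely, let $V$ be as stated and let $M\in\M(R)$ have $d$ generators. The
module $V_n\otimes_{k[\Sigma_n]}M^{\otimes n}$ lies in $\M(R)$, since averaging
over $\Sigma_n$ makes it a direct summand of $V_n\otimes_kM^{\otimes n}$. It is
also a quotient of $(V_n\otimes_{k[\Sigma_n]}(k^d)^{\otimes n})\otimes_kR$, so it
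vanishes for almost all $n$. Hence $\Sch_V(M)\in\M(R)$.

Finally, the homogeneous part of degree $n$ of $\Sch_V(M)$ is its $n$-th summand.
By Lemma \ref{recover}, this vanishes for all $R$ and $M$ exactly when $V_n=0$.
Since finite sequences satisfy \eqref{adm}, the last assertion follows.
\end{proof}

\begin{rem}
Let $k$ be a field of characteristic zero. For the Specht module $V_\mu$ of a
partition $\mu$ of $n$, the space $V_\mu\otimes_{k[\Sigma_n]}(k^d)^{\otimes n}$
is zero exactly when $\mu$ has more than $d$ parts \cite[Theorem 6.3]{FH}. So
\eqref{adm} says that, for each $d$, only finitely many partitions with at most
$d$ parts occur in the sequence $V$. This is the form of the condition in
\cite[Theorem 5.12]{B}.
\end{rem}

\begin{rem}
The isomorphism $\Sch_{\V(F)}\cong F$ used the hypothesis on $k$ only to divide
by $n!$ and by $\prod_i\lambda_i!$. It fails in positive characteristic; see
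\cite[Examples 2.4--2.6]{B}.
\end{rem}

\section{Appendix on multilinear operations}\label{sec:multi}

Here $k$ is again any commutative ring. Operations $\M^n\to\Mod$ are defined as
in Definition \ref{defop}, with base change in all arguments at once. Such an
operation is \emph{multilinear} (for $n=1$, \emph{linear}) if each $F_R$ is
$R$-linear in each argument. The following result was proved in \cite[Theorem
3.8]{B} for operations $\Mod_{\fg}^n\to\Mod_{\fg}$ and
$\Mod_{\fp}^n\to\Mod_{\fp}$, and conjectured there for arbitrary modules.

\begin{thm}\label{multi}
Let $F:\M^n\to\Mod$ be a multilinear operation over $k$, and put
$V=F_k(k,\dotsc,k)$. Regard $m_i\in M_i$ as a map $R\to M_i$. Then
\begin{align*}
\alpha:V\otimes_k(M_1\otimes_R\dots\otimes_RM_n)&\longrightarrow F_R(M_1,\dotsc,M_n),\\
v\otimes m_1\otimes\dots\otimes m_n&\longmapsto F_R(m_1,\dotsc,m_n)(v\otimes1)
\end{align*}
is an isomorphism of operations.
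\end{thm}

\begin{proof}
The map is well defined by multilinearity, and it is natural and commutes with
base change. Let $S=\Sym_R(M_1\oplus\dots\oplus M_n)$, and let
$u_i:(M_i)_S\to S$ extend the inclusion of $M_i$. Then $F_S(u_1,\dotsc,u_n)$
sends $\alpha(v\otimes m_1\otimes\dots\otimes m_n)\otimes1$ to
$v\otimes m_1\cdots m_n\in V\otimes_kS$. Since $M_1\otimes_R\dots\otimes_RM_n$ is
a direct summand of $S$, the map $\alpha$ is injective.

Next we show that a linear operation $G$ with $G_k(k)=0$ is zero. By base change
and additivity, $G$ vanishes on free modules of finite rank. If
$x\in G_R(R^{(I)})$ has weight $\lambda$, then $x=D(s)_*x$, where $s$ is the
indicator function of the support of $\lambda$. The map $D(s)$ factors through a
free module of finite rank, so $x=0$. Lemmas \ref{weights} and \ref{vanish} now
give $G=0$.

The cokernel $C$ of $\alpha$ is multilinear, and $C_R(R,\dotsc,R)=0$ for all $R$.
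Suppose inductively that $C_R(M_1,\dotsc,M_{i-1},R,\dotsc,R)=0$. The previous
paragraph, with ground ring $R$, applies to the linear operation
\[N\longmapsto C_S\bigl((M_1)_S,\dotsc,(M_{i-1})_S,N,S,\dotsc,S\bigr),\]
where $S$ now ranges over all $R$-algebras. It yields
$C_R(M_1,\dotsc,M_i,R,\dotsc,R)=0$ for every $M_i$. After $n$ steps we obtain
$C=0$.
\end{proof}

\end{document}
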